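# Asymptotically stronger linearity bounds for APN functions and size bounds for binary Sidon sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N=2^n$. We prove that every APN function on $\mathbb F_2^n$ has linearity at most $N-c_0n^2/\log^2n$ for large $n$, where $c_0>0$ is absolute. The best previous bound valid in all large odd dimensions was $N-6$. For even $n$ the best previous bound was $N-\sqrt N/4-2$. We prove $N-\sqrt N/2$, and also $N-C\sqrt N$ for every constant $C$ once $n$ is large. All three results follow from new bounds for arbitrary Sidon sets in $\mathbb F_2^{2n-1}$.

## 1. Introduction

A subset of a binary vector space is *Sidon* if no four distinct elements sum to zero. A function $F:\mathbb F_2^n\to\mathbb F_2^n$ is *almost perfect nonlinear* (APN) if its graph is Sidon. Its *linearity* is
$$\mathcal L(F)=\max_{a,\ b\ne0}\Big|\sum_x(-1)^{a\cdot x+b\cdot F(x)}\Big|.$$
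Put $N=2^n$, and let $N-t_n$ be the largest size of a Sidon set in $\mathbb F_2^{2n-1}$. Counting pair sums gives $t_n\ge0$. Some affine hyperplane contains $(N+\mathcal L(F))/2$ points of the graph of $F$. Hence, as observed by Czerwinski and Pott [CP], every APN function satisfies
$$\mathcal L(F)\le N-2t_n.$$

**Previous results.** Brouwer and Tolhuizen [BT] proved $t_n\ge2$ for $n\ge4$, which gives $\mathcal L(F)\le N-4$ [CP]. Thornburgh [T] proved $t_n\ge3$ for even $n\ge4$. Beierle and Kölsch [BK, Theorem 1.1] proved for $n\ge5$ that
$$\mathcal L(F)\le N-6,\qquad\text{and}\qquad \mathcal L(F)\le N-\sqrt N/4-2\quad\text{if $n$ is even.}$$
For odd $n$ they also obtain $N-2^{s-2}-2$ when an integer adjacent to $\sqrt N$ is divisible by $2^s$ with $s\ge5$. That condition depends on the binary digits of $\sqrt2$. To my knowledge these are the best general bounds.

**Theorem.** Let $F:\mathbb F_2^n\to\mathbb F_2^n$ be APN.

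* **(a)** For even $n\ge4$ we have $t_n\ge\sqrt N/4$. Hence $\mathcal L(F)\le N-\sqrt N/2$.
* **(b)** There is an absolute $c_0>0$ such that $2t_n\ge c_0n^2/\log^2n$ for all large $n$. Hence $\mathcal L(F)\le N-c_0n^2/\log^2 n$.
* **(c)** As $n\to\infty$ through even values, $t_n/\sqrt N\to\infty$. Hence for every $C$ we have $\mathcal L(F)\le N-C\sqrt N$ for all large even $n$.

Part (b) shows that the minimum nonlinearity $(N-\mathcal L(F))/2$ of APN functions tends to infinity with $n$. Parts (b) and (c) improve the order of the saving in both halves of [BK, Theorem 1.1]. Part (a) improves that theorem in every even dimension $n\ge8$. The results also apply to codes, since a binary linear code with redundancy $2n-1$ and minimum distance at least $5$ has length at most $N-t_n-1$.

The constant $c_0$ is not optimized, and the proof of (c) gives no rate. Whether $\mathcal L(F)\le CN$ for some $C<1$ remains open.

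**Method.** As in [BK], the fourth moment forces most character sums of a nearly extremal Sidon set to lie near $\pm\sqrt N$. We play this against integrality, an idea going back to Nyberg [N]. For (b) we estimate a Gowers norm in two ways, using random restrictions of the Fourier support as in [GOSSW]. For (c) we prove a structure theorem for functions with small residues modulo a power of two. It lets us almost complete the Sidon set to size $N$, and parity then gives a contradiction.

## 2. Preliminaries and proof of (a)

Let $\Gamma$ be a finite binary vector space and $\chi_x(\xi)=(-1)^{x\cdot\xi}$. Write $v=\sum_x\hat v(x)\chi_x$. Norms and inner products of functions use the uniform probability measure. Those of Fourier transforms use counting measure. Let $R$ be the set of functions whose Fourier coefficients are all integers.

Put $e(y)=e^{2\pi iy}$ and $\omega(y)=1-\cos2\pi y$. Let $\|y\|_{\mathbb T}$ be the distance from $y$ to $\mathbb Z$. Then $8\|y\|_{\mathbb T}^2\le\omega(y)\le2\pi^2\|y\|_{\mathbb T}^2$, and
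$$\tfrac12\big(\omega(a+b)+\omega(a-b)\big)=\omega(a)+\omega(b)-\omega(a)\omega(b).\tag{1}$$

For $k\geq1$ and $h\in\Gamma^k$ define
$$D_hv(\xi)=2^{-k}\sum_{\epsilon\in\{0,1\}^k}(-1)^{|\epsilon|}v(\xi+\epsilon\cdot h)=\sum_{x:\ x\cdot h_i=1\ \forall i}\hat v(x)\chi_x(\xi).$$
We say that the $x$ in the last sum *survive*. For uniformly random $h$, a family of rank $\kappa$ survives with probability $2^{-k\kappa}$, unless an odd number of its members sum to zero, in which case it never survives. Thus $\mathbb E_h\|D_hv\|_2^2\le2^{-k}\|v\|_2^2$. If $v$ is congruent modulo $2^k$ to a member of $R$, then $D_hv$ is integer-valued.

The Gowers norms satisfy $|\mathbb Eg|\le\|g\|_{U^k}$ [TV, §11.1]. For real $v$ this gives
$$\|e(v)\|_{U^k}^{2^k}=\mathbb E_{h,\xi}\,e\big(2^kD_hv(\xi)\big)\ge|\mathbb E\,e(v)|^{2^k}.\tag{2}$$

The following lemma is an analogue of the minimum-distance bound for Reed–Muller codes.

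**Lemma 1.** Let $K\ge2$ be a power of two, and let $v\in R$ satisfy $\mathbb E\,\omega(v/K)<4/K$. Let $u\equiv v\pmod K$ with $|u|\le K/2$. Then $u\in R$ and $\|u\|_\infty<K/4$. In particular, $\|v(0)/K\|_{\mathbb T}<1/4$.

*Proof.* We use induction on $K$. Members of $R$ have constant parity, so $u=0$ when $K=2$.

Let $K\ge4$ and $\alpha=u/K$. Some $\xi_0$ has $\omega(\alpha(\xi_0))<4/K$. This forces $|\alpha(\xi_0)|\le1/8$, where for $K=4,8$ we use $\alpha\in K^{-1}\mathbb Z$.

For $h\in\Gamma$ put $v_\pm=(v\pm v(\cdot+h))/2\in R$, and define $u_\pm$ similarly. Then $u_\pm\equiv v_\pm\pmod{K/2}$. By (1), for each $h$ there is a sign for which $v_\pm$ satisfies the hypothesis with modulus $K/2$. For that sign, induction gives
$$\|\alpha(\xi)\pm\alpha(\xi+h)\|_{\mathbb T}<1/4\quad\text{for all }\xi.$$
Taking $h=\xi+\xi_0$ shows that $|\alpha(\xi)|<3/8$ for all $\xi$. The displayed inequality therefore holds with absolute values. So $u_\pm$ is the reduced representative of $v_\pm$, and $u_\pm\in R$ by induction.

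Thus, for every $h$, $\hat u$ is integral on $\{x:x\cdot h=0\}$ or on its complement. Any two points are separated by some $h$, so at most one coefficient is nonintegral. The coefficients sum to $u(0)\in\mathbb Z$, so $u\in R$.

It follows that $\|u\|_\infty\le\|\hat u\|_1\le\|\hat u\|_2^2=\mathbb Eu^2$. Suppose $M=\|\alpha\|_\infty>0$. Since $y^2/\omega(y)$ increases on $(0,1/2]$,
$$KM\le K^2\,\mathbb E\alpha^2<4KM^2/\omega(M).$$
So $\omega(M)<4M$. Concavity gives $\omega(y)\ge4y$ on $[1/4,1/2]$, and hence $M<1/4$. ∎

From now on, $A\subseteq\mathbb F_2^{2n-1}$ is a Sidon set of size $m=N-t$. Put
$$w=\sum_{a\in A}\chi_a,\qquad X=w/\sqrt N,\qquad Y=X^2-1.$$
Let $s\in[0,1]$ be the distance from $X$ to the nearest odd integer.

We have $\mathbb Ew^2=m$ and $\mathbb Ew^4=3m^2-2m$. Subtracting the contribution of $\xi=0$ gives
$$N^2\,\mathbb E[Y^21_{\xi\ne0}]=(4t+2)N-2-6t-9t^2+\frac{4t^2+8t^3}N-\frac{2t^4}{N^2}\le(4t+2)N-2.$$
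The point $0$ has measure $2/N^2$, and $s\le s(2-s)\le\min(|Y|,1)$. Therefore
$$\mathbb E[Y^21_{\xi\ne0}]\le\frac{4t+2}N,\qquad \mathbb Es^2\le\mathbb E\,s^2(2-s)^2\le\frac{4t+2}N.\tag{3}$$

**Proof of (a).** Put $p=\sqrt N$ and $K=2p$, and suppose $t<p/4$. Since $4\mid p$, we have $4t+2<p$. The product formula for the cosine gives $\sin(\pi s/2)\le s(2-s)$. So (3) yields
$$\mathbb E\,\omega\big((w-p)/K\big)=2\,\mathbb E\sin^2(\pi s/2)<2/p=4/K.$$
Lemma 1 gives $\|(m-p)/K\|_{\mathbb T}<1/4$. But $(m-p)/K\equiv1/2-t/K\pmod1$ and $t/K<1/8$, a contradiction. ∎

## 3. Proof of (b)

Let $r$ be the largest even integer at most $n/(5\log_2n)$. Let $\ell$ be the power of two with $r/(2C_1)<\ell\le r/C_1$, where $C_1$ is a large absolute constant fixed below. We assume $t\le\ell^2/100$ and derive a contradiction for large $n$.

Write
$$\sqrt N/2=\beta Q\ell+\Delta,\qquad|\Delta|\le\ell/2,$$
where $\beta$ is odd and $Q\ge1$ is a power of two. By (3),
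$$\mathbb E\,\big\|w/(2\sqrt N)-\tfrac12\big\|_{\mathbb T}^2\le(t+1)/N.\tag{4}$$

**Case 1: $Q>n$.** Put $K=N/(Q\ell)$, a power of two with $K\ge\sqrt N$. Then $w/(2\sqrt N)=\beta w/K+\Delta w/N$. By (4), $\mathbb Ew^2\le N$ and $\ell=o(n)$,
$$\mathbb E\,\omega(\beta w/K-\tfrac12)=O(\ell^2/N)=o(1/K).$$
Lemma 1, applied to $\beta w-K/2$, gives $\|\beta m/K-1/2\|_{\mathbb T}<1/4$. This is impossible, because $K\mid N$ and $\beta t/K\le t/\sqrt N=o(1)$.

**Case 2: $Q\le n$.** Let $L\in[n^4,2n^4)$ be a power of two. Put $2^k=N/L$ and $\theta=\sqrt N/(2L)$. Replace $A$ by $\{1\}\times A\subseteq\mathbb F_2^{2n}$. This preserves the Sidon property and (4). For random $h\in(\mathbb F_2^{2n})^k$, let $A_1$ be the surviving part of $A$, and put $z=D_hw=\sum_{a\in A_1}\chi_a$.

We can choose $h$ so that:

1. $L/2\le|A_1|\le2L$;
2. any $r$ elements of $A_1$ are linearly independent;
3. $\mathbb E\|\theta z\|_{\mathbb T}^2\le2(t+1)/L$.

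The first property holds with probability $1-o(1)$, by pairwise independence and Chebyshev's inequality.

For the second, $A$ has at most $N^{i-2}$ minimal dependent subsets of size $i$, because $i-2$ elements determine the remaining pair. Each survives with probability $(L/N)^{i-1}$. So the expected number of surviving ones with $i\le r$ is at most $rL^r/N=o(1)$.

For the third, write $w/(2\sqrt N)\equiv1/2+\eta\pmod1$ with $|\eta|\le1/2$. Then $\theta z\equiv2^kD_h\eta\pmod 1$. By (4), the right side has mean square at most $(t+1)/L$ over $h$ and $\xi$. Markov's inequality gives the third property with probability at least $1/2$.

Fix such an $h$, and put $2^j=L/(2Q^2\ell)\ge2$. Choose an integer $\alpha$ with $|\alpha|\le Q$ and $\alpha\beta\equiv1\pmod{2Q}$. Then
$$2^j\alpha\theta=\frac{\alpha\beta}{2Q}+\frac{\alpha\Delta}{2Q^2\ell}\equiv\tau\pmod1\quad\text{for some }\tau\in\Big[\frac1{4Q},\frac3{4Q}\Big].$$
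Let $Z=D_{h'}z(\xi)$, where the $j$-tuple $h'$ and the point $\xi$ are uniformly random. Apply (2) to $\alpha\theta z$. Since $Z$ is an integer and $Q^2(t+1)/L=o(1)$,
$$\mathbb E\,e(\tau Z)\ge\Big(1-\frac{4\pi^2Q^2(t+1)}L\Big)^{2^j}\ge\exp\Big(-\frac{4\pi^2(t+1)}\ell\Big)\ge e^{-2\ell/5}.\tag{5}$$

On the other hand, $Z$ is a sum of $|A_1|$ variables, each equal to $1$ or $-1$ with probability $2^{-j-1}$ apiece and to $0$ otherwise. By property 2 they are $r$-wise independent. Let $Z^*$ be the sum of fully independent copies. We have $Q^2\ell\le2^{-j}|A_1|\le4Q^2\ell$ and $\omega(\tau)\ge1/(2Q^2)$. Hence
$$\mathbb E\,e(\tau Z^*)=\big(1-2^{-j}\omega(\tau)\big)^{|A_1|}\le e^{-\ell/2}.$$
The first $r$ moments of $Z$ and $Z^*$ agree. Taylor's theorem therefore gives
$$|\mathbb E\,e(\tau Z)-\mathbb E\,e(\tau Z^*)|\le\frac{2\,\mathbb E(2\pi\tau Z^*)^r}{r!}\le2^{1-r}\,\mathbb E\cosh(4\pi\tau Z^*).$$
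The last expectation is at most $\exp\big(4Q^2\ell(\cosh4\pi\tau-1)\big)\le e^{C_2\ell}$, where $C_2$ is absolute because $\tau\le3/(4Q)$. Take $C_1=2(C_2+1)$. Then $\mathbb E\,e(\tau Z)\le e^{-\ell/2}+2e^{-\ell}$, which contradicts (5) for large $n$. ∎

## 4. A structure theorem

In §§4 and 5 all objects depend on $n$. Limits and the symbols $O$ and $o$ refer to a fixed nonprincipal ultrafilter on the set of values of $n$ under consideration. The number $K$ is a power of two tending to infinity.

A *stabilizer function* is a nonzero multiple of $1_P\,i^{\lambda}(-1)^{f}$. Here $P$ is an affine subspace, $\lambda:\Gamma\to\{0,1\}$ is linear, and $f$ has degree at most two. We use two standard facts. The Fourier transform of a stabilizer function is a stabilizer function. Also, translation by a vector $y$ parallel to $P$ multiplies the function by a constant and by a character depending additively on $y$.

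We use the following two published results.

**Inverse theorem** (Arunachalam and Dutt [AD, Theorem 4.1]; see also [MT]). For a real unit vector $\psi\in\ell^2(\Gamma)$, put
$$\Xi(y,\xi)=\sum_x\psi(x)\psi(x+y)(-1)^{x\cdot\xi}.$$
Suppose $|\Gamma|^{-1}\sum_{y,\xi}\Xi(y,\xi)^4\ge\gamma>0$. Then some stabilizer function of unit $\ell^2$-norm has inner product with $\psi$ of modulus at least a positive constant depending only on $\gamma$.

**Matroid packing and covering** (Edmonds [E]). A finite family $I$ of vectors contains two disjoint bases of its span if and only if $|I\setminus I'|\ge2(\operatorname{rk}I-\operatorname{rk}I')$ for all $I'\subseteq I$. It is a union of two independent subfamilies if and only if $|I'|\le2\operatorname{rk}I'$ for all $I'\subseteq I$.

Call $v$ *spread* if $\|v\|_\infty=o(K)$ and $\|\hat v\|_\infty=o(1)$. Call $\nu\ge0$ *uniform* if $\mathbb E\nu=O(1)$ and $\max_{x\ne0}|\hat\nu(x)|=o(1)$.

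**Proposition 2.** Let $u$ be congruent modulo $K$ to a member of $R$, with $|u|\le K/2$. Assume:

* (H1) $u^2\le K\nu$ for some uniform $\nu$;
* (H2) $\max_{y\ne0}\sum_x\omega(\hat u(x))\,\omega(\hat u(x+y))=o(K)$;
* (H3) $\langle u,q\rangle=o(K)$ for every spread stabilizer function $q$ with $\|q\|_2^2=K$.

Then $\mathbb E|u|^3=o(K^2)$. Moreover, there is $\rho\in R$ with $\rho\equiv u\pmod K$ and $\|u-\rho\|_2^2=o(K)$.

We need three lemmas. Call a real function $v$ *generic* if it is spread, $\|v\|_2^2\asymp K$, and $\langle v,q\rangle=o(K)$ for all stabilizer functions $q$ with $\|q\|_2^2=K$.

**Lemma 3.** Let $v$ be generic, and let $\lambda_1,\dots,\lambda_r$ be a fixed family spanning $\mathbb F_2^\kappa$. Then
$$\Theta:=\sum_{x\in\Gamma^\kappa}\prod_{i=1}^r\hat v(\lambda_i\cdot x)=O(K^\kappa).$$
Moreover, $\Theta=o(K^\kappa)$ unless the family is a basis listed twice.

*Proof.* Choose a subfamily $I$ maximizing $|I|-2\operatorname{rk}I$. Let it have size $r_1$ and rank $\kappa_1$, and put $r_2=r-r_1$ and $\kappa_2=\kappa-\kappa_1$. By Edmonds's theorems, $I$ contains two disjoint bases of its span. Likewise, the images $\lambda_i'$ of the other vectors modulo that span are covered by two bases of the quotient.

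Choose coordinates so that $I$ involves only the first $\kappa_1$ variables, and fix these variables. By Fourier inversion, the sum of $\prod_{i\notin I}\hat v(\lambda_i\cdot x)$ over the other variables is an average of $\pm\prod_{i\notin I}v(\xi_i)$ over the solutions of $\sum\lambda_i'\otimes\xi_i=0$. The $\xi_i$ indexed by the complement of a basis are independent and uniform, and we have two disjoint such complements. Cauchy–Schwarz bounds the average by $\|v\|_2^{2(r_2-\kappa_2)}\|v\|_\infty^{2\kappa_2-r_2}$. Applying Cauchy–Schwarz also to the two bases in $I$ gives
$$|\Theta|\le O(K^\kappa)\,\|\hat v\|_\infty^{\,r_1-2\kappa_1}\,(\|v\|_\infty/K)^{2\kappa_2-r_2}.$$
Both exponents are nonnegative. If either is positive, we are done.

Otherwise the whole family splits into two bases. Put $\psi=\hat v/\|v\|_2$ and $\Psi=\psi^{\otimes\kappa}$. Then $\Theta=\|v\|_2^{2\kappa}\,T$, where $T=\sum_x\Psi(x)\Psi(Mx)$ for some $M\in GL_\kappa(\mathbb F_2)$. We show that $T=o(1)$ unless $M$ is a permutation matrix. The computation is of the kind used for quantum convolutions [BGJ].

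Suppose column $j$ of $M$ has at least two nonzero entries. Apply Cauchy–Schwarz in all variables other than $x_j$, and then Parseval in $x_j$. This gives
$$T^2\le\sum_{(x_i)_{i\ne j}}\Big(\sum_{x_j}\psi(x_j)\Psi(Mx)\Big)^2=\frac1{|\Gamma|}\sum_{y,\xi}\Xi(y,\xi)\prod_{i=1}^\kappa\Xi\big(M_{ij}y,(M^{-1})_{ji}\xi\big).$$
Since $\sum_i(M^{-1})_{ji}M_{ij}=1$, one factor of the product is $\Xi(y,\xi)$. Another is $\Xi(y,\xi)$ or $\Xi(y,0)$. We have $|\Xi|\le1$, and $\mu=\Xi^2/|\Gamma|$ is a probability measure. So
$$T^2\le\mathbb E_\mu|\Xi(y,\xi)|+\mathbb E_\mu|\Xi(y,0)|.$$
The first term is $o(1)$ by Cauchy–Schwarz and the inverse theorem. For the second, the marginal probability of $y$ is $\sum_x\psi(x)^2\psi(x+y)^2\le\|\psi\|_\infty^2=o(1/K)$. Also $\sum_y\Xi(y,0)^2=\|v\|_4^4/\|v\|_2^4=o(K)$. Hence $\mathbb E_\mu\Xi(y,0)^2=o(1)$. ∎

**Lemma 4.** Let $u$ be congruent modulo $K$ to a member of $R$, with $\|u\|_2^2=O(K)$. Then $\langle u,v\rangle=o(K)$ for every generic $v$.

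*Proof.* Fix $Q=2^j\ge4$. Let $h$ be a random $k$-tuple, where $2^k=K/Q$. Then
$$\mathbb E_h\|D_hv\|_{U^j}^Q=\sum\Pr[\text{all }x_\epsilon\text{ survive}]\prod_{\epsilon\in\{0,1\}^j}\hat v(x_\epsilon).$$
The sum is over tuples with $\sum_\epsilon x_\epsilon=0$ and $\sum_\epsilon\epsilon_lx_\epsilon=0$ for $1\le l\le j$.

Group the tuples by their space of linear relations. On a group of rank $\kappa$, the probability is constant, equal to $0$ or $(Q/K)^\kappa$. By Möbius inversion and Lemma 3, the sum of the products over this group is $\Theta+O(K^{\kappa-1})$. Here $\Theta$ is the sum over all tuples satisfying these relations. The group therefore contributes $o(1)$, unless its relations just identify the $x_\epsilon$ in pairs. Such a pairing cannot imply the defining equations, since paired indices would have to agree in every coordinate. Hence
$$\mathbb E_h\|D_hv\|_{U^j}^Q=o(1).$$
The same argument, now with three possible pairings, gives $\mathbb E_h\|D_hv\|_4^4=O(Q^2)+o(1)$. Also $\mathbb E_h\|D_hu\|_2^2=O(Q)$. The implied constants in these two bounds do not depend on $Q$.

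All $j$-fold multiplicative derivatives of $e(D_hu/Q)$ equal $1$. Multiplication by this function therefore preserves the $U^j$-norm, and so
$$\mathbb E_{h,\xi}\big[D_hv\cdot\sin(2\pi D_hu/Q)\big]=o(1).$$
Use $|y-\sin y|\le|y|^{3/2}$ and Hölder's inequality with exponents $4$ and $4/3$. This gives
$$\mathbb E_h\langle D_hu,D_hv\rangle=O(Q^{-1/2}\cdot Q^{1/2}\cdot Q^{3/4})+o(1).$$
The left side equals $(Q/K)\big(\langle u,v\rangle-\hat u(0)\hat v(0)\big)$, and $\hat u(0)\hat v(0)=o(K)$. Thus $\lim\langle u,v\rangle/K=O(Q^{-1/4})$. Let $Q\to\infty$. ∎

**Lemma 5.**

(i) Let $g$ be real and supported on a set $S$ with $K1_S\le\nu$ for some uniform $\nu$. If $2^k\asymp K$, then
$$\|e(g)\|_{U^k}^{2^k}=\exp\big(-2^k\,\mathbb E\,\omega(g)\big)+o(1).$$

(ii) Let $\varphi$ be real, with $\hat\varphi$ supported on a set $\Sigma\not\ni0$. Suppose $|\Sigma|=O(K)$ and $\max_{y\ne0}|\Sigma\cap(\Sigma+y)|=o(K)$. If $2^k=K$, then
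$$\mathbb E_{h,\xi}\,e(D_h\varphi)=\exp\Big(-K^{-1}\sum_x\omega(\hat\varphi(x))\Big)+o(1).$$

*Proof.* Each left side has the form $\mathbb E\prod_i(1+z_i)$, with $O(K)$ factors, $|1+z_i|=1$ and $\mathbb E|z_i|=O(1/K)$. In the two cases we take
$$z_\epsilon=e\big((-1)^{|\epsilon|}g(\xi+\epsilon\cdot h)\big)-1,\qquad z_x=1_{x\text{ survives}}\big(e(\hat\varphi(x)\chi_x(\xi))-1\big).$$
Each asserted main term equals $\exp(\sum_i\mathbb Ez_i)$. The variables in a subfamily are independent if their indices are affinely independent in (i), or linearly independent in (ii). We claim that, for fixed $r$, the dependent $r$-sets $I$ contribute $o(1)$ to $\sum_I\mathbb E\prod_{i\in I}|z_i|$.

In (i), a minimal dependent set has size $l\ge4$. The corresponding points all lie in $S$ with probability at most
$$K^{-1}\sum_x\widehat{1_S}(x)^{l-1}\hat\nu(x)=o(K^{1-l}).$$
Here we used $\sum_x|\widehat{1_S}(x)|^{l-1}\le(\mathbb E1_S)^{l-2}$ and $\mathbb E1_S=O(1/K)$. Consequently, a dependent $r$-set whose affine bases have size $\kappa$ lands in $S$ with probability $o(K^{-\kappa})$. There are $O(K^\kappa)$ such sets.

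In (ii), $\Sigma$ has $o(K^{l-1})$ minimal dependent subsets of each size $l\ge3$. It therefore has $o(K^\kappa)$ dependent $r$-subsets of rank $\kappa$. Each survives with probability at most $K^{-\kappa}$. This proves the claim.

Let $\operatorname{sym}_r$ be the $r$-th elementary symmetric polynomial. The claim gives
$$\mathbb E\operatorname{sym}_r(z)=\frac{(\sum_i\mathbb Ez_i)^r}{r!}+o(1),\qquad\mathbb E\operatorname{sym}_r(|z|)\le\frac{C^r}{r!}+o(1),$$
with $C$ independent of $r$. Induction on the number of variables shows that
$$\Big|\prod_i(1+z_i)-\sum_{l<r}\operatorname{sym}_l(z)\Big|\le\operatorname{sym}_r(|z|).$$
Take expectations and limits, and then let $r\to\infty$. ∎

**Proof of Proposition 2.** Let $\mathcal H$ be the Hilbert ultraproduct formed by the real sequences with $\|v\|_2^2=O(K)$, with inner product $\lim\langle v,v'\rangle/K$, modulo null sequences. By (H1), $u\in\mathcal H$.

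Let $\mathcal S$ be the closure of the set of classes represented by sequences with $\|v\|_1=O(1)$. Define $\mathcal F$ in the same way using $\|\hat v\|_1=O(K)$. Spread sequences are orthogonal to both subspaces. The orthogonal projection of $v$ onto $\mathcal S$ is
$$P_{\mathcal S}v=\lim_{\gamma\to0}v1_{|v|>\gamma K}.$$
Indeed, these truncations lie in $\mathcal S$ and have orthogonal increments, while the remainder is bounded by $\gamma K$. Likewise, $P_{\mathcal F}v$ is the limit obtained by keeping only the Fourier coefficients of modulus greater than $\gamma$.

*Step 1: $u\in\overline{\mathcal S+\mathcal F}$.* Let $v$ represent the projection of $u$ onto $(\mathcal S+\mathcal F)^\perp$. We first find a spread representative, using a duality argument in the style of [G].

Fix $\eta>0$. Let $v'$ be the nearest point to $v$ in the convex set $\{f:\|f\|_\infty\le\eta K,\ \|\hat f\|_\infty\le\eta\}$, and put $y=v-v'$. The functional $\langle y,\cdot\rangle$ attains its maximum on this set at $v'$. By duality, $y=g+\varphi$ with
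$$\eta K\|g\|_1+\eta\|\hat\varphi\|_1=\langle y,v'\rangle=O(K).$$
Since $|\langle g,\varphi\rangle|\le\|g\|_1\|\hat\varphi\|_1=O(K)$, both $g$ and $\varphi$ have squared norm $O(K)$. So $y\in\mathcal S+\mathcal F$, and in $\mathcal H$ we get $0=\langle y,v\rangle\ge\|y\|^2$. Thus $v'$ represents $v$. Letting $\eta\to0$ slowly, we may assume that $v$ is spread.

A stabilizer function with $\|q\|_2^2=K$ satisfies $\|q\|_1\|q\|_\infty=\|\hat q\|_1\|\hat q\|_\infty=K$. If $q$ is not spread, its real and imaginary parts therefore lie in $\mathcal S$ or in $\mathcal F$, and $\langle v,q\rangle=o(K)$. If $q$ is spread, then $\langle v,q\rangle=\langle u,q\rangle+o(K)=o(K)$ by (H3). So if $v\ne0$ in $\mathcal H$, then $v$ is generic. Lemma 4 then gives $\|v\|_{\mathcal H}^2=\langle u,v\rangle_{\mathcal H}=0$. Hence $v=0$.

*Step 2: $u-P_{\mathcal S}u\in\mathcal F$.* By Step 1 it suffices to show that $1-P_{\mathcal S}$ preserves $\mathcal F$. Let $\varphi\in\mathcal H$ satisfy $\|\hat\varphi\|_1\le CK$. For fixed $l$ put $\varphi_l=\varphi\,(1-(\varphi/CK)^2)^l$. Then
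$$\|\hat\varphi_l\|_1\le2^lCK,\qquad|\varphi-\varphi_l|\le l\varphi^2/(CK),\qquad|\varphi_l|\le\min(|\varphi|,CK/\sqrt l).$$
A weak limit point of $(\varphi_l)$ therefore lies in $\mathcal F\cap\mathcal S^\perp$ and differs from $\varphi$ by an element of $\mathcal S$. It equals $(1-P_{\mathcal S})\varphi$.

*Step 3: $P_{\mathcal S}u=0$.* Fix $\delta>0$. Choose $g=u1_{|u|>\gamma K}$ within $\delta$ of $P_{\mathcal S}u$ in $\mathcal H$. Choose $\varphi$ with $O(K)$ nonzero Fourier coefficients within $\delta$ of $u-P_{\mathcal S}u$. Let $h$ be a random $k$-tuple with $2^k=K$. Since $D_hu$ is integer-valued,
$$\big|\mathbb E_{h,\xi}\,e(D_hg)\,e(D_h\varphi)-1\big|\le4\pi\delta+o(1).\tag{6}$$

Put $G_h=e(D_hg)$ and $\mu=K\,\mathbb E\,\omega(g/K)\ge8\|g\|_2^2/K$. By (H1), Lemma 5(i) applies to $g/K$. Using it with $k$ and with $k+2$ gives
$$\mathbb E_h\hat G_h(0)=e^{-\mu}+o(1),\qquad\mathbb E_h\sum_x|\hat G_h(x)|^4=e^{-4\mu}+o(1).$$
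So $\hat G_h(0)$ has variance $o(1)$, and the largest Fourier coefficient of $G_h-e^{-\mu}$ tends to $0$ in probability.

The Fourier $\ell^1$-norm of $e(D_h\varphi)$ is at most $2^{M_h}$, where $M_h$ counts the surviving frequencies of $\varphi$. We have $\mathbb EM_h=O(1)$. Hence the expectation in (6) has modulus at most $e^{-\mu}+o(1)$. Letting $\delta\to0$ gives $P_{\mathcal S}u=0$.

Consequently $u\in\mathcal F$. Also $\mathbb E|u|^3\le\gamma K\|u\|_2^2+o(K^2)$ for every $\gamma>0$, which is the first assertion.

*Step 4: integrality.* Let $\rho_0\in R$ be obtained by rounding each $\hat u(x)$ to a nearest integer. Then $\|\hat\rho_0\|_1\le\|\hat\rho_0\|_2^2=O(K)$, so $u'=u-\rho_0\in\mathcal F$. Let $\varphi_\gamma$ be the part of $u'$ with frequencies in $\{x\ne0:|\hat u'(x)|>\gamma\}$. Then $\varphi_\gamma\to u'$ in $\mathcal H$ as $\gamma\to0$.

By (H2), Lemma 5(ii) applies to $\varphi_\gamma$. Since $D_hu'$ is integer-valued, it gives
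$$\exp\big(-8\|\varphi_\gamma\|_{\mathcal H}^2\big)\ge1-2\pi\|u'-\varphi_\gamma\|_{\mathcal H}.$$
Hence $\|u'\|_2^2=o(K)$, and so $\mathbb E\,\omega(u'/K)=o(1/K)$. By Lemma 1, the reduced representative $u''$ of $u'$ modulo $K$ lies in $R$. As $|u''|\le|u'|$, we can take $\rho=\rho_0+u''$. ∎

## 5. Proof of (c)

Suppose (c) fails. After deleting points, there are a fixed integer $T\ge1$ and infinitely many even $n$ with a Sidon set $A\subseteq\Gamma=\mathbb F_2^{2n-1}$ for which $t=Tp$, where $p=\sqrt N$. Put $K=2p$. Define $u$ by $u\equiv w-p\pmod K$ and $-p<u\le p$. Then $|u|=ps$, so (3) gives
$$\mathbb E\,u^2(2-|u|/p)^2\le4t+2.\tag{7}$$

### 5.1 The missing sums

Let $B=\Gamma\setminus(A+A)$ and $b=\sum_{x\in B}\chi_x$. Then $|B|=N^2/2-1-\binom m2=Nt+O(N)$, and $w^2=m-2-2b$ away from $\xi=0$. Put
$$\phi(x)=\frac{|B\cap(A+x)|}N=\frac{\widehat{wb}(x)}N.$$
We have $0\le\phi\le1$, and $\phi=0$ on $A$. Distinct translates of $A$ share at most two points. Hence every $J\subseteq\Gamma$ satisfies
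$$\sum_{x\in J}\phi(x)\le\frac{|B|+|J|^2}N=t+O(1)+\frac{|J|^2}N.\tag{8}$$

Put $\sigma=u+wb/N$. For all real $X$, the difference between $X$ and a nearest odd integer is $X(X^2-1)/2+O((X^2-1)^2)$. So $\sigma=-(t+2)w/(2N)+O(pY^2)$ away from $0$. The point $0$ contributes $o(1)$ to $\|\sigma\|_1$. Thus (3) gives $\|\sigma\|_1=O(1)$. Define
$$\nu=u^2/K+|\sigma|,\qquad\text{so that }\mathbb E\nu=O(1).$$

### 5.2 Regularization

Let $U\le\Gamma$ be a subspace and $W=\xi_W+U^\perp$. Regard the restriction $v_W$ of a function $v$ to $W$ as a function on $U^\perp$. Its Fourier coefficients are indexed by the cosets $C$ of $U$:
$$\hat v_W(C)=\sum_{x\in C}\hat v(x)\chi_x(\xi_W).$$
In particular, restriction preserves membership in $R$. Call $W$ *$\delta$-regular* if, for every nonzero $C'\in\Gamma/U$,
$$|\hat\nu_W(C')|\le\delta\qquad\text{and}\qquad\sum_C\omega(\hat u_W(C))\,\omega(\hat u_W(C+C'))\le\delta K.$$

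We argue as in Green's regularity lemma [Gr]. Give $W$ the potential
$$(\mathbb E_W\nu)^{1/2}+K^{-1}\sum_C\omega(\hat u_W(C)).$$
It is nonnegative, and it is $O(1)$ for $W=\Gamma$. By concavity and (1), splitting $W$ into two parallel hyperplanes never increases the average potential. If $W$ is not $\delta$-regular and $\mathbb E_W\nu\le1/\delta$, then splitting along a violating character decreases the average by an amount bounded below in terms of $\delta$ alone.

While more than a proportion $\delta$ of the cosets are of this kind, adjoin to $U$ one violating character for each of them. The process stops with $\dim U=O_\delta(1)$. By Markov's inequality, all but a proportion $O(\delta)$ of the cosets are then $\delta$-regular. Letting $\delta\to0$ slowly, we obtain $U$ with $|U|\le n$ such that a proportion $1-o(1)$ of the cosets are $\delta$-regular, where now $\delta=o(1)$.

Until further notice, $W$ is any sequence of such regular cosets with $\mathbb E_W\nu=O(1)$. Then $u_W$ satisfies (H1) and (H2).

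### 5.3 Verification of (H3)

Let $q$ be a spread stabilizer function on $W$ with $\mathbb E_W|q|^2=K$. Let its support have density $1/\Lambda$ in $W$. Regularity gives
$$|\mathbb E_Wu\bar q|^2\le K^2\,\mathbb E_W[\nu1_{\operatorname{supp}q}]\le K^2\big(O(1/\Lambda)+o(1)\big).$$
So we may assume $\Lambda=O(1)$. Since $\|q\|_\infty=o(K)$, we also have $\mathbb E_W\sigma\bar q=o(K)$.

Let $\psi$ be the Fourier transform on $\Gamma$ of $|U|\bar q1_W$. It is a stabilizer function with $|\psi|=\beta1_P$, where $\beta=o(1)$ and $\beta^2|P|=|U|K$. It remains to bound
$$\frac1N\mathbb E_W[wb\bar q]=\sum_y\phi(y)\psi(y)=\frac1N\sum_{x\in B}H(x),\qquad\text{where }H(x)=\sum_{a\in A}\psi(x+a).$$
If $|P|\le N^{3/4}$, this is $o(K)$ by (8).

Suppose $|P|>N^{3/4}$. Let $P_0$ be the direction space of $P$, and let $V=\{y:\psi(\cdot+y)\in\mathbb C\psi\}$. This is the set of $y$ for which $\chi_y$ is constant on $\operatorname{supp}q$. So $|V|=\Lambda|U|=O(n)$.

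Expand $\sum_x|H(x)|^4$ over quadruples $(a_1,\dots,a_4)\in A^4$. By the translation property of stabilizer functions, a quadruple contributes only if it lies in one coset of $P_0$ and its sum lies in $V$. Its contribution then has modulus $\beta^4|P|$.

By the Sidon property, at most $N+2|P|$ ordered pairs in $A$ have their sum in $P_0$. Each pair $(a_1,a_2)$ has at most $2|V|$ completions with $a_3\ne a_4$, and symmetrically. At most $N+2|P|$ contributing quadruples have both $a_1=a_2$ and $a_3=a_4$. Hence
$$\sum_x|H(x)|^4=O\big(\beta^4|P|\cdot n(N+|P|)\big)=O(n^3N^{5/4}).$$
Since $|B|=O(N^{3/2})$, Hölder's inequality gives $N^{-1}\sum_{x\in B}|H(x)|=O(nN^{7/16})=o(K)$. This proves (H3).

Proposition 2 now gives $\mathbb E_W|u|^3=o(K^2)$. It also gives a function $\rho$ on $W$ with integer Fourier coefficients such that $\mathbb E_W(u-\rho)^2=o(K)$ and every value of $w-\rho$ is an odd multiple of $p$. Thus $\mathbb E_W(w-\rho)^2\ge N$. The Sidon property gives $\mathbb E_Ww^2\le m+2|U|$. Subtracting,
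$$\mathbb E_W(\rho^2-2w\rho)\ge t-2n.\tag{9}$$

### 5.4 A global approximation

Let $J$ be the union of the cosets $C$ of $U$ with $\sum_{x\in C}\phi(x)\ge1/2$. There are fewer than $3t$ such cosets, since the union of $3t$ of them would violate (8). Applying (8) again gives $\sum_{x\in J}\phi(x)\le t+o(K)$. Put
$$\Phi=\sum_{x\in J}\phi(x)\chi_x.$$
We show that $-\Phi$ approximates $\rho$ on $W$.

Let $\Sigma$ be the set of cosets $C$ with $C\subseteq J$ or $\hat\rho(C)\ne0$. Then $|\Sigma|=O(K)$. For any choice of signs, $\varphi=\sum_{C\in\Sigma}\pm\chi_C$ satisfies $\mathbb E_W\nu\varphi^2=o(K^2)$ by regularity. So $\mathbb E_W\sigma\varphi=o(K)$ by Cauchy–Schwarz. This shows $\sum_{C\in\Sigma}|\hat\sigma_W(C)|=o(K)$. As $|\hat\sigma_W|=O(1)$, the sum of squares is also $o(K)$.

Write $\phi_W(C)=\sum_{x\in C}\phi(x)\chi_x(\xi_W)$, so that $\hat\sigma_W=\hat u_W+\phi_W$. We obtain
$$\sum_{C\in\Sigma}\big(\hat\rho(C)+\phi_W(C)\big)^2=o(K).$$
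If $C\subseteq J$, then $\phi_W(C)=\hat\Phi_W(C)$. Otherwise $\hat\Phi_W(C)=0$ and $|\phi_W(C)|<1/2$, so integrality gives $|\hat\rho(C)|\le2|\hat\rho(C)+\phi_W(C)|$. Therefore $\mathbb E_W(\rho+\Phi)^2=o(K)$.

We have $|\hat w_W(C)|\le|A\cap C|\le n$. By the Sidon property, $|A\cap C|\ge2$ for at most $n$ cosets $C$. So $\sum_{C\in\Sigma}\hat w_W(C)^2=O(K)$. Since $\rho+\Phi_W$ has Fourier support in $\Sigma$, it follows that $\mathbb E_Ww(\rho+\Phi)=o(K)$. Together with (9), this proves
$$\mathbb E_W(u+\Phi)^2=o(K),\qquad\mathbb E_W(\Phi^2+2w\Phi)\ge t-o(K),\qquad\mathbb E_W|u|^3=o(K^2).\tag{10}$$

The sequence $W$ was arbitrary. So for each fixed $M$, (10) holds uniformly over the regular cosets with $\mathbb E_W\nu\le M$. Letting $M\to\infty$ slowly, we obtain a union $\Omega$ of cosets, of density $1-o(1)$, on which (10) holds uniformly.

### 5.5 The contradiction

On every coset $W$, regular or not,
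$$|\mathbb E_Ww\Phi|\le\sum_{C\subseteq J}|A\cap C|\sum_{x\in C}\phi(x)\le\sum_{x\in J}\phi(x)+n^3=O(K).$$
Also $\mathbb Ew\Phi=0$, because $\phi$ vanishes on $A$. Hence $\mathbb E[w\Phi1_\Omega]=o(K)$. Now (10) gives
$$t-o(K)\le\mathbb E[\Phi^21_\Omega]\le\mathbb E\Phi^2=\sum_{x\in J}\phi(x)^2\le\sum_{x\in J}\phi(x)\le t+o(K).\tag{11}$$
In particular, $\mathbb E[\Phi^21_{\Omega^c}]=o(K)$.

By (10) and (11), $\mathbb E[u^21_\Omega]=t+o(K)$. The cubic estimate in (10) then shows that $\Omega$ contributes at least $4t-o(K)$ to the left side of (7). So $\mathbb E[u^21_{\Omega^c}]=o(K)$, and consequently $\|u+\Phi\|_2^2=o(K)$ on all of $\Gamma$.

Finally, (11) gives $\sum_{x\in J}\phi(x)(1-\phi(x))=o(K)$. Put $E=\{x\in J:\phi(x)\ge1/2\}$ and $w_E=\sum_{x\in E}\chi_x$. Then $\sum_{x\in J}|\phi(x)-1_E(x)|=o(K)$, so
$$|E|=t+o(K)\qquad\text{and}\qquad\|u+w_E\|_2^2=o(K).$$
The function $v=w+w_E-p$ lies in $R$ and is congruent to $u+w_E$ modulo $K$. Thus $\mathbb E\,\omega(v/K)=o(1/K)$, and Lemma 1 gives $\|v(0)/K\|_{\mathbb T}<1/4$. But $v(0)=N-p+o(K)$ and $K\mid N$, so $v(0)/K\equiv1/2+o(1)\pmod1$. This contradiction proves (c). ∎
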